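\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\HH{\mathbb H}
\def\F{\mathscr F}\def\D{\mathscr D}\def\T{\mathscr T}\def\LL{\mathscr L}
\def\d{\mathrm d}\def\e{\mathrm e}\def\<{\langle}\def\>{\rangle}
\title{\bf Girsanov Solutions of Fractional SDEs are Strong}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For SDEs with additive fractional Brownian noise, in any dimension and with any Hurst index $H\in(0,1)$, pathwise uniqueness is proved among solutions whose drift part lies in the Cameron--Martin space. The drift may be any Borel function, so every weak solution given by Girsanov's theorem is strong. For $H<\frac12$ it suffices that the drift along the solution belongs to $L^{1/(1-H)}$ in time, and this exponent is sharp. As an application, a DiPerna--Lions type theorem is derived for fractional noise and supercritical drifts.
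\end{abstract}

\section{Introduction}

Nualart and Ouknine \cite{NO} solved fractional SDEs with irregular drift in two steps: Girsanov's theorem gives a weak solution, and a comparison principle shows that it is strong. The second step works only on the real line. For Brownian noise in higher dimensions it is replaced by Zvonkin's transform, see \cite{Zv,KR}, but a fractional Brownian motion has no generator from which to build such a transform. Strong solutions have therefore been constructed for one class of drifts at a time, see \cite{CG,Le,GG,GY,BLM}. In this paper we ask whether the second step needs any assumption at all, and we show that it does not.

Let $H\in(0,1)$, and let $W$ be a $d$-dimensional Brownian motion on a filtered probability space $(\Omega,\{\F_t\}_{t\in[0,1]},\P)$ satisfying the usual conditions. Let $B_t=\int_0^tK(t,s)\d W_s$ be the fractional Brownian motion of index $H$ given by the Molchan--Golosov kernel $K$; it generates the same filtration as $W$. We study
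\begin{equation}\label{E1}
\d X_t=b_t(X_t)\d t+\d B_t,\quad t\in[0,1],
\end{equation}
where $b:[0,1]\times\R^d\to\R^d$ is Borel measurable. Other time horizons follow by scaling.

Let $Z$ be the difference of two solutions. Following Crippa and De Lellis \cite{CD}, we aim at $\E\log(1+|Z_t|^2/\delta^2)=o(\log\delta^{-1})$, and as in \cite{Da} we first turn one solution into the noise. There are two difficulties. The noise is not Markovian, and nothing is known about $b$ away from the two paths, so the equation cannot be linearized. We freeze $Z$ on dyadic intervals and compare conditional expectations on successive scales. This device comes from the stochastic sewing lemma \cite{Le}, in the shifted form of \cite{Ge}. A coupling by change of measure, like the one behind the shift Harnack inequality \cite{Wa}, then moves each frozen path back to a true solution. The resulting bound involves a scale invariant quadratic variation $Q$ of $Z$. The same bound applies to $Q$ itself and is of order $\sqrt Q$, which closes the estimate.

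Section 2 states the results and compares them with earlier work. Section 3 collects estimates on the Cameron--Martin space and on shifts of the noise. Sections 4 and 5 contain the proofs.

\section{Main results}

Let $(Kv)_t=\int_0^tK(t,s)v_s\d s$. The Cameron--Martin space of $B$ is $\HH=K(L^2([0,1];\R^d))$, with norm $\|Kv\|=\|v\|_{L^2}$. It is known that $K$ is injective on $L^2([0,t];\R^d)$ for every $t\in(0,1]$, and that
\begin{equation}\label{CM}
\HH=\big\{f\in W^{H+\frac12,2}([0,1];\R^d):\ f_0=0\big\}
\end{equation}
with equivalent norms, see \cite{DU} and \cite[\S6.3]{Pi}. For an interval $J=[J^-,J^+]$ we write $f_J=f_{J^+}-f_{J^-}$. The only feature of the drift that we use is its lack of memory.

\begin{defn}
A \emph{local drift} is a family of Borel maps $A_J:C(J;\R^d)\to\R^d$ indexed by the compact intervals $J\subset[0,1]$. A \emph{solution} for $A$ is a continuous adapted process $X$ such that
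\begin{equation}\label{E2}
X_J=A_J(X)+B_J\quad\text{a.s., for each }J,
\end{equation}
where $A_J$ acts on the restriction of $X$ to $J$. The solution has \emph{finite energy} if $X-X_0-B\in\HH$ a.s. It is \emph{strong} if it is adapted to the augmented filtration of $(X_0,B)$. For a \emph{weak} solution, the filtered space and $W$ are not prescribed.
\end{defn}

For \eqref{E1}, let $A_J(w)=\int_Jb_t(w_t)\d t$ if the integral converges absolutely, and $A_J(w)=0$ otherwise. Distributional drifts are covered too. Suppose that, for two solutions, the drift parts are limits in probability of the integrals of a common sequence of smooth fields $b^n$. Choose a subsequence along which both converge a.s., and let $A_J(w)=\lim_n\int_Jb^n_t(w_t)\d t$ where the limit exists, and $0$ elsewhere.

\subsection{Uniqueness and strong existence}

\begin{thm}\label{T1}
Let $H\in(0,1)$, $d\ge1$, and let $A$ be any local drift.
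\begin{enumerate}
\item[$(1)$] Two finite energy solutions on the same filtered space, with the same noise and the same initial value, are indistinguishable.
\item[$(2)$] Every finite energy weak solution is strong, and its law is determined by its initial law $\nu$. If one exists, then one exists on every filtered space carrying $W$ and an $\F_0$-measurable $X_0$ of law $\nu$.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
Let $b$ be Borel and $x\in\R^d$. Assume that a.s. the integral $\int_0^\cdot b_t(x+B_t)\d t$ converges absolutely and equals $Kv$ with $v\in L^2$, and that
$$\E\exp\Big[\int_0^1\<v_t,\d W_t\>-\frac12\int_0^1|v_t|^2\d t\Big]=1.$$
Then \eqref{E1} has a strong solution from $x$, which is the only solution of finite energy.
\end{cor}

\begin{cor}\label{C2}
Let $H<\frac12$ and $p_H=\frac1{1-H}$. For any Borel $b$, solutions of \eqref{E1} with $\int_0^1|b_t(X_t)|^{p_H}\d t<\infty$ a.s. are strong, and pathwise uniqueness holds among them.
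\end{cor}

Neither the index $H+\frac12$ in \eqref{CM} nor the exponent $p_H$ can be lowered. This follows from a variant of the supercritical examples in \cite{GG}.

\begin{prp}\label{P1}
Let $0<\theta<H+\frac12$ and $1\le p<\frac1{1-H}$. There is a Borel $b$ for which \eqref{E1} has two distinct strong solutions from $0$, each satisfying $X-B\in W^{\theta,2}$ and $\int_0^1|b_t(X_t)|^p\d t<\infty$ a.s.
\end{prp}

Let us compare these statements with what is known for $d\ge2$. In \cite{CG,GG}, strong well-posedness is proved for $b\in L^q_tC^\alpha_x$ with $\frac1{q\wedge2}-H\alpha<1-H$. For $b\in L^q_tL^p_x$ it is proved in \cite{Le} when $\frac{Hd}p+\frac1q<\frac12-H$, $p\ge2$ and $q>2$; see \cite{GY} for further existence results. The closest work is that of Butkovsky, L\^e and Matsuda \cite{BLM}, who assume
\begin{equation}\label{LPS}
H<\frac12,\qquad \frac{Hd}p+\frac1q<1-H,\qquad p\ge2Hd,
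\end{equation}
with one more condition when $p\le p_H$, and leave the case $H>\frac12$ open. They verify Novikov's condition, and then prove uniqueness by separate estimates on the linearized equation. By Corollary \ref{C1}, Novikov's condition alone yields a strong solution, for any drift and any $H$. On the other hand, \cite{CG,GG,BLM} obtain uniqueness among all solutions, even path by path. Our uniqueness is within the finite energy class, and for general Borel drifts some restriction is unavoidable.

Since no assumption is made on $b$, the results also apply when it depends on the law of $X_t$. After freezing the marginal laws as in \cite[Lemma 3.4]{HW}, a finite energy weak solution of such an equation solves \eqref{E1}, and is therefore strong.

\subsection{Drifts with divergence bounded below}

In analogy with regular Lagrangian flows \cite{DL,CD}, we call a solution \emph{regular} if there is a constant $C$ such that
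\begin{equation}\label{REG}
\E[g(X_t)\,|\,W]\le C\|g\|_{L^1(\R^d)}\quad\text{a.s.},\qquad t\in[0,1],\ g\ge0\text{ Borel}.
\end{equation}
Consider the following condition.
\begin{enumerate}
\item[{\bf(A)}] $b$ is Borel, ${\rm div}\,b_t\ge-\lambda_t$ in the sense of distributions for some $0\le\lambda\in L^1([0,1])$, and one of the following holds:
\item[(i)] $H<\frac12$ and $b\in L^{p_H}([0,1]\times\R^d)+L^\infty([0,1]\times\R^d)$;
\item[(ii)] $H>\frac12$, $b$ is bounded, and
$$b\in L^2\big([0,1];W^{1-\frac1{2H},2}(\R^d)\big)\cap W^{H-\frac12,2}\big([0,1];L^2(\R^d)\big).$$
\end{enumerate}

\begin{thm}\label{T2}
Assume {\bf(A)}. If $X_0$ has a bounded density, then \eqref{E1} has a pathwise unique regular solution, and it is strong. Moreover, for a.e. $x\in\R^d$ there is a unique finite energy solution from $x$, and it is strong.
\end{thm}

Without noise, the DiPerna--Lions theory \cite{DL} needs one derivative of $b$, and uniqueness fails for some bounded divergence-free fields \cite{De}. In case (i) no derivative is needed and the exponent does not depend on $d$. It covers, for example, every divergence-free field in $L^2([0,1]\times\R^d)$. The pair $p=q=p_H$ is supercritical, since $\frac{Hd}p+\frac1q=(1-H)(1+Hd)$, so it lies outside \eqref{LPS} in every dimension. Case (ii) includes all time-independent bounded divergence-free fields in $BV(\R^d)$. Its index $1-\frac1{2H}$ is the threshold of \cite{CG}, now measured in $L^2$ and attained. Below this index, Hess-Childs and Rowan \cite{HR} construct time-dependent divergence-free H\"older fields for which pathwise uniqueness fails.

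\section{Preparations}

We write $\E_s=\E[\,\cdot\,|\F_s]$. The letter $C$ stands for constants which may change from line to line.

\subsection{Dyadic estimates in the Cameron--Martin space}

By the Cauchy--Schwarz inequality,
\begin{equation}\label{HOL}
|f_t-f_s|\le\|f\|\,|t-s|^H,\quad f\in\HH.
\end{equation}
Let $\D_n$ be the set of closed dyadic subintervals of $[0,1]$ of length $2^{-n}$, and $\D=\bigcup_{n\ge0}\D_n$. For $J\in\D$ with halves $J',J''$, put
$$\omega_J(f)=|J|^{-H}|f_{J'}-f_{J''}|,\qquad r_J(f)=\sum_{I\in\D,\,I\subset J}\omega_I(f)^2.$$
Since $H+\frac12\in(\frac12,\frac32)$, the Faber--Schauder characterization of Besov spaces \cite[Theorem 3.1]{Tr} applies to \eqref{CM}. It gives, for continuous $f$ with $f_0=0$,
\begin{equation}\label{FS}
C^{-1}\|f\|^2\le|f_1|^2+\sum_{J\in\D}\omega_J(f)^2\le C\|f\|^2,
\end{equation}
where $\|f\|=\infty$ if $f\notin\HH$. Let $f^J_t=f_{(t\vee J^-)\wedge J^+}-f_{J^-}$. Let $\chi^J$ be the continuous function which is $0$ before $J$, affine on $J$, and $1$ after $J$.

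\begin{lem}\label{L1}
Let $f\in\HH$.
\begin{enumerate}
\item[$(1)$] $\sum_{n\ge1}2^{2nH}\sum_{I,J\in\D_n,\,I^+=J^-}|f_I-f_J|^2\le C\|f\|^2$.
\item[$(2)$] For $J\in\D_n$ and $m\ge n$,
$$\|f^J\|^2+|J|^{-2H}\sum_{I\in\D_m,\,I\subset J}|f_I|^2\le C\big(|J|^{-2H}|f_J|^2+r_J(f)\big).$$
\item[$(3)$] If a finite set $\mathscr C\subset\D$ has at most four members in each $\D_n$, then $\|\sum_{J\in\mathscr C}c_J|J|^H\chi^J\|^2\le C\sum_{J\in\mathscr C}|c_J|^2$ for all $c_J\in\R^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) On the grid of mesh $2^{-n}$, $f$ is the sum of a linear function and of tent functions of height $\frac122^{-iH}\omega_L(f)$ over the intervals $L\in\D_i$, $i<n$. The second differences of such a tent on this grid vanish except at three points, where they are at most $C2^{i-n}2^{-iH}\omega_L(f)$. So the square root of the $n$-th term is at most
$$C\sum_{i<n}2^{-(1-H)(n-i)}\Big(\sum_{L\in\D_i}\omega_L(f)^2\Big)^{1/2}.$$
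Now use Young's convolution inequality and \eqref{FS}.

(2) The coefficient $\omega_I(f^J)$ equals $\omega_I(f)$ if $I\subset J$, equals $|I|^{-H}|f_J|$ if $I\supsetneq J$, and is zero otherwise. This bounds $\|f^J\|$. For the second term, iterate the identity $|f_{I'}|^2+|f_{I''}|^2=\frac12|f_I|^2+\frac12|I|^{2H}\omega_I(f)^2$.

(3) The coefficients of the sum at level $i$ have $\ell^2$ norm at most
$$\sum_{n>i}2^{-H(n-i)}\sum_{J\in\mathscr C\cap\D_n}|c_J|,$$
and its value at $1$ is at most $\sum_J|J|^H|c_J|$ in modulus. Conclude as in (1).
\end{proof}

\subsection{Coupling by change of measure}

Let $f$ be an adapted process with paths in $\HH$. As $K$ is injective on each $L^2([0,t];\R^d)$, the integral $\int_0^tK^{-1}f$ is a Borel function of $f|_{[0,t]}$. So $K^{-1}f$ has a progressively measurable version, which vanishes on $[0,s]$ if $f$ does.

\begin{lem}\label{L2}
Let $f=Kv$ be adapted, with $f=0$ on $[0,s]$ and $\|f\|\le\Lambda$ for a constant $\Lambda$. Put $R(f)=\exp[-\int_0^1\<v_t,\d W_t\>-\frac12\|f\|^2]$. Then
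$$\E_s\Big[R(f)\,\Psi\Big(W+\int_0^\cdot v_t\d t\Big)\Big]=\E_s\Psi(W)$$
for any nonnegative or bounded measurable $\Psi$, which may depend on $\F_s$-measurable parameters. This shift of $W$ changes $B$ into $B+f$. Moreover, $\E_sR(f)^4\le C_\Lambda$ and $\E_s(R(f)-1)^2\le C_\Lambda\E_s\|f\|^2$.
\end{lem}

\begin{proof}
The identity is Girsanov's theorem. Next, $R(f)^4=R(4f)\e^{6\|f\|^2}$ and $\E_sR(4f)=1$. This gives the fourth moment bound and, by the Cauchy--Schwarz inequality,
$$\E_sR(f)^2\le\big(\E_s\e^{6\|f\|^2}\big)^{1/2}\le1+C_\Lambda\E_s\|f\|^2.$$
Since $\E_sR(f)=1$, the last assertion follows.
\end{proof}

The following notation is kept until the end of Section 4. For $J\in\D$ we write $h=|J|$ and $s=s_J=J^--h$. If $J$ has a parent $\hat J$, we write $\hat s=s_{\hat J}$. Let $\D^+=\{J\in\D:s_J>0\}$. For $J\in\D^+$ we have $\hat s\ge0$, and we put
$$J^\circ=[s,J^-],\qquad J^\flat=[s-h,s],\qquad J^*=[\hat s,J^+].$$
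Then $[\hat s,s]$ is a dyadic interval of length $h$ or $2h$, and $J^*\supset J^\flat\cup J^\circ\cup J$ has length at most $4h$. Finally, let
$$\kappa_J=K^{-1}\big(h^H\chi^{J^\circ}\big),\qquad \gamma_J=\int_0^1\kappa_J(t)\,\d W_t.$$
The scalar function $\kappa_J$ vanishes on $[0,s]$, and $\|\kappa_J\|_{L^2}\le C$ by Lemma \ref{L1}(3). So $\gamma_J$ is a centered Gaussian vector with bounded variance, independent of $\F_s$.

The next lemma replaces a gradient estimate. Its right-hand side involves the two shifts $x,x'$ and no shift between them.

\begin{lem}\label{L3}
Let $\xi=\xi_0+B$ with $\xi_0$ being $\F_0$-measurable, let $J\in\D^+$, and let $g:C(J;\R^d)\to\R^d$ be bounded and Borel. For $\F_s$-measurable vectors $x,x',c,c'$, put
$$D=\E_s\big[(1+|\gamma_J|)\big(|g(\xi+x)-c|+|g(\xi+x')-c'|\big)\big].$$
On the event $\{|x-x'|\le\Lambda h^H\}$ we have
$$|c-c'|\le C_\Lambda D,\qquad \big|\E_s[g(\xi+x)-g(\xi+x')]\big|\le C_\Lambda h^{-H}|x-x'|\,D.$$
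\end{lem}

\begin{proof}
We may assume that $\eta:=h^{-H}(x-x')$ satisfies $|\eta|\le\Lambda$. Let $\zeta=g(\xi+x)$ and
$$R=R\big((x-x')\chi^{J^\circ}\big)=\exp\big[-\<\eta,\gamma_J\>-\tfrac12|\eta|^2\|\kappa_J\|_{L^2}^2\big].$$
The shift in Lemma \ref{L2} turns $\xi+x'$ into $\xi+x$ on $J$ and moves $\gamma_J$ by a bounded amount. Hence
$$\E_sg(\xi+x')=\E_s[R\zeta],\qquad \E_s\big[(1+|\gamma_J|)R|\zeta-c'|\big]\le CD.$$
As $\E_s(1\wedge R)\ge C^{-1}$, the first assertion follows from $(1\wedge R)|c-c'|\le|\zeta-c|+R|\zeta-c'|$. The difference in the second assertion equals $\E_s[(1-R)(\zeta-c)]$. To bound it, use
$$|1-R|\le(1+R)|\log R|\le C|\eta|(1+|\gamma_J|)(1+R)$$
and $R|\zeta-c|\le R|\zeta-c'|+R|c-c'|$.
\end{proof}

\subsection{Gaussian weights near a random time}

\begin{lem}\label{L4}
Let $\tau<\tau'$ be random variables with values in $(0,1]$ and $(0,\infty]$ respectively. Put
$$\Omega_J=\{\hat s<\tau,\ \tau'<J^+\},\qquad \Gamma_N=\sum_{J\in\D^+,\,|J|\ge2^{-N}}(1+|\gamma_J|)^21_{\Omega_J}.$$
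Then $\E\Gamma_N=o(N)$ as $N\to\infty$.
\end{lem}

\begin{proof}
On $\Omega_J$ we have $0<\tau'-\tau<4|J|$. So only finitely many $\Omega_J$ occur, and $\Gamma_N/N\to0$ a.s. It remains to prove uniform integrability.

For $I\in\D_N$, let $\mathscr C_I$ be the set of $J\in\D^+$ with $|J|\ge2^{-N}$ and $I\subset J^*$. It has at most four members at each level. By Lemma \ref{L1}(3), $(\gamma_J)_{J\in\mathscr C_I}$ is a Gaussian vector of dimension at most $4dN$ whose covariance has operator norm at most $C$. Thus $\E\exp[c\sum_{J\in\mathscr C_I}(1+|\gamma_J|)^2]\le C^N$ for some constant $c>0$. If $\tau\in I$ and $\Omega_J$ occurs, then $\tau$ is interior to $J^*$, so $J\in\mathscr C_I$. Summing over $I$ gives $\E\e^{c\Gamma_N}\le(2C)^N$, and Jensen's inequality gives $\E\e^{c\Gamma_N/N}\le2C$.
\end{proof}

\section{Proofs of Theorem \ref{T1} and its corollaries}

\subsection{Localization}

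Let $X,Y$ be as in Theorem \ref{T1}(1), and write $X-X_0-B=Kv$, $Y-X_0-B=Kv'$. Fix $L>0$ and $t_0\in(0,1]$. With $\mathcal E_t=\int_0^t(|v_r|^2+|v_r'|^2)\d r$ and $\inf\emptyset=\infty$, let
$$\tau=t_0\wedge\inf\{t\le1:\mathcal E_t\ge L\},\qquad\tau'=\inf\{t\le1:\mathcal E_t\ge2L\}.$$
Then $0<\tau<\tau'$. Define
$$\phi=K(v1_{[0,\tau']}),\quad\psi=K(v'1_{[0,\tau']}),\quad\xi=X_0+B+\phi,\quad Z=\psi-\phi.$$
The norms of $\phi,\psi,Z$ are at most $M:=2\sqrt L$, and up to time $\tau'$ we have $\xi=X$ and $\xi+Z=Y$. Since $L$ and $t_0$ are arbitrary, it suffices to prove that $Z_\tau=0$ a.s.

This assertion is unchanged if $\P$ is replaced by the equivalent probability $R(\phi)\P$, under which $\xi-X_0$ is a fractional Brownian motion. From now on $\P$, $W$ and $B=\xi-X_0$ denote the new objects, and Section 3 is applied to them. Constants may depend on $H,d,L$.

Let $a_J=A_J1_{\{|A_J|\le Mh^H\}}$. By \eqref{E2} and \eqref{HOL},
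\begin{equation}\label{ON}
|a_J|\le Mh^H,\qquad a_J(\xi)=\phi_J\ \text{ and }\ a_J(\xi+Z)=\psi_J\ \text{ on }\{J^+\le\tau'\}.
\end{equation}
We set $Z_t=0$ and $\F_t=\F_0$ for $t<0$, and $\bar Z_t=Z_{t\wedge\tau}$.

Fix $N\ge2$ and let $\delta=2^{-NH}$. We build a random tree $\T\subset\D$, starting from $[0,1]$. A member $J$ of $\T$ is \emph{split}, and its halves are added to $\T$, if
$$h>2^{-N},\qquad s<\tau,\qquad|Z_s|\le3Mh^H.$$
The other members are the \emph{leaves}. They form a partition $\LL$ of $[0,1]$. The events $\{J\in\T\}$ and $\{J\in\LL\}$ belong to $\F_s$. Write $\T^+=\T\cap\D^+$. Since the parent of a member of $\T$ is split, \eqref{HOL} gives
\begin{equation}\label{TR}
\hat s<\tau\quad\text{and}\quad|Z_{\hat s}|+|Z_s|\le Ch^H,\qquad J\in\T^+.
\end{equation}
A leaf with $s<\tau$ satisfies $\delta=h^H$ or $|Z_s|>3Mh^H$. Also $|\bar Z_t-Z_s|\le2Mh^H$ on $[s,J^+]$. Hence, for such a leaf,
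\begin{equation}\label{LF}
C^{-1}h^H\le\delta+|z|\le Ch^H\quad\text{for }z\text{ in the convex hull of }\bar Z([s,J^+]).
\end{equation}

\subsection{Estimates on frozen increments}

Define
$$U_J=\E_s[a_J(\xi+Z_s)-a_J(\xi)],\qquad\hat U_J=\E_s[a_J(\xi+Z_{\hat s})-a_J(\xi)].$$
Both vanish if $s\le0$. For $J\in\D_n\cap\D^+$, with $I$ ranging over the members of $\D_n$ contained in $J^*$, let
$$e_J=h^{-H}\sum_I\big(|\phi_I-\phi_{J^\flat}|+|\psi_I-\psi_{J^\flat}|\big),\qquad x_J=h^{-H}\max_I|Z_I|.$$
We have $x_J\le M$ and, by Lemma \ref{L1}(1),
\begin{equation}\label{EN}
\sum_{J\in\D^+}e_J^2\le C.
\end{equation}
Consider the adapted shifts $f=Z^{J^\circ}+Z^J$ and $\hat f=f+(Z_s-Z_{\hat s})\chi^{J^\circ}$. They vanish on $[0,s]$, and
\begin{equation}\label{SH}
Z_s+f=Z_{\hat s}+\hat f=Z\quad\text{on }J.
\end{equation}
By Lemma \ref{L1}(2) and (3),
\begin{equation}\label{NS}
\|f\|^2+\|\hat f\|^2\le C\big(x_J^2+r_{J^\circ}(Z)+r_J(Z)\big)\le C.
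\end{equation}
Put $R_J=R(f)$, $\hat R_J=R(\hat f)$ and $\Theta_J=(1+|\gamma_J|)(1+R_J+\hat R_J)$, so that $\E_s\Theta_J^2\le C$. With $\Omega_J$ as in Lemma \ref{L4}, let
$$\beta_J=\E_s[\Theta_J1_{\Omega_J}],\qquad\sigma_J=(\E_se_J^2)^{1/2}+\beta_J.$$

\begin{lem}\label{L5}
On the event $\{J\in\T^+\}$,
\begin{gather}
|U_J|\le C\sigma_J|Z_s|,\quad|\hat U_J|\le C\sigma_J|Z_{\hat s}|,\quad|U_J-\hat U_J|\le C\sigma_J|Z_s-Z_{\hat s}|,\label{U1}\\
x_J\le C\sigma_J+e_J,\label{U2}\\
\big|\E_s[\hat U_{J'}+\hat U_{J''}]-U_J\big|\le C\beta_J|Z_s|.\label{U3}
\end{gather}
\end{lem}

\begin{proof}
The shifts $f,\hat f$ move $\gamma_J$ by a bounded amount. So Lemma \ref{L2} and \eqref{SH} give, for $g,c$ as in Lemma \ref{L3},
\begin{equation}\label{BK}
\E_s\big[(1+|\gamma_J|)|g(\xi+x)-c|\big]\le C\E_s\big[\Theta_J|g(\xi+Z)-c|\big],\quad x\in\{Z_s,Z_{\hat s}\}.
\end{equation}
Since $\hat s<\tau$, \eqref{ON} implies
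\begin{equation}\label{CE}
|a_J(\xi)-\phi_{J^\flat}|+|a_J(\xi+Z)-\psi_{J^\flat}|\le Ch^H(e_J+1_{\Omega_J}).
\end{equation}
By \eqref{TR}, Lemma \ref{L3} applies to $g=a_J$ and any two of the pairs
$$(x,c)=(0,\phi_{J^\flat}),\quad(Z_s,\psi_{J^\flat}),\quad(Z_{\hat s},\psi_{J^\flat}).$$
In each case $D\le Ch^H\sigma_J$, by \eqref{BK} and \eqref{CE}. The second assertion of that lemma is then \eqref{U1}. The first gives $|Z_{J^\flat}|\le Ch^H\sigma_J$, which implies \eqref{U2}.

Next take $g=a_{J'}+a_{J''}-a_J$, $x=Z_s$ and $x'=c=c'=0$. By \eqref{ON}, $|g(\xi)|+|g(\xi+Z)|\le Ch^H1_{\Omega_J}$, so $D\le Ch^H\beta_J$. The left side of \eqref{U3} is $|\E_s[g(\xi+Z_s)-g(\xi)]|$, and \eqref{U3} follows.
\end{proof}

\begin{lem}\label{L6}
As $N\to\infty$,
$$\E\sum_{J\in\T^+}\big\{x_J^2+\beta_J+|R_J-1|(e_J+1_{\Omega_J})\big\}=o(N).$$
\end{lem}

\begin{proof}
We have $\beta_J^2\le C\P(\Omega_J|\F_s)$. So \eqref{U2}, \eqref{EN} and Lemma \ref{L4} give
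$$\E\sum_{J\in\T^+}x_J^2\le C+C\E\Gamma_N=o(N).$$
Recall that $\{J\in\T\}\in\F_s$, and note that $\sum_{J\in\D_n}r_J(Z)\le C$ for each $n$. Thus Lemma \ref{L2} and \eqref{NS} yield
$$\E\sum_{J\in\T^+}\big\{(R_J-1)^2+(\hat R_J-1)^2\big\}\le CN.$$
Since $\Theta_J\le(1+|\gamma_J|)(3+|R_J-1|+|\hat R_J-1|)$, the Cauchy--Schwarz inequality bounds the two remaining sums by $3\E\Gamma_N+C\sqrt{N(1+\E\Gamma_N)}=o(N)$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

For $w=(\delta,z,y)\in\R^{1+2d}\setminus\{0\}$, let
$$\Phi_0(w)=\log|w|,\qquad\Phi_1(w)=\frac{|z-y|^2}{|w|^2}\in[0,2].$$
The quadratic variation mentioned in the introduction is
$$Q=1+\max_{0\le m\le N}q_m,\qquad q_m=\E\sum_{I\in\D_m}\Phi_1(\delta,\bar Z_{I^+},\bar Z_{I^-}).$$

\begin{lem}\label{L7}
There is a sequence $\varepsilon_N\to0$ with the following property. If $(\Phi,m)=(\Phi_0,0)$, or if $\Phi=\Phi_1$ and $0\le m\le N$, then
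$$\Sigma:=\sum_{I\in\D_m}\big\{\Phi(\delta,\bar Z_{I^+},\bar Z_{I^-})-\Phi(\delta,\bar Z_{I^-},\bar Z_{I^-})\big\}$$
satisfies $|\E\Sigma|\le\varepsilon_N(N+\sqrt{NQ})$.
\end{lem}

\begin{proof}
Call a quantity \emph{negligible} if it has a bound of this form, uniformly in $(\Phi,m)$.

\emph{(a) The test process.} The function $F=\nabla_z\Phi$ is smooth and homogeneous of degree $-1$ on $\R^{1+2d}\setminus\{0\}$. So $w\mapsto F(w/|w|^2)$ is homogeneous of degree $1$, hence Lipschitz. Since $\big|\frac w{|w|^2}-\frac{w'}{|w'|^2}\big|=\frac{|w-w'|}{|w||w'|}$, we get
\begin{equation}\label{FF}
|F(w)|\le\frac C{|w|},\qquad|F(w)-F(w')|\le\frac{C|w-w'|}{|w||w'|}.
\end{equation}
Let $y_t=\bar Z_{2^{-m}\lfloor2^mt\rfloor}$, $w_t=(\delta,\bar Z_t,y_t)$ and $G_t=1_{\{t<\tau\}}F(w_t)$. These processes are adapted. For $I\in\D$, put
$$\Delta_I=\frac{|w_{I^+}-w_{I^-}|}{|w_{I^+}|\vee|w_{I^-}|}+1_{\{I^-<\tau\le I^+\}}\le3.$$
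The square of the fraction is at most $2\Phi_1(\delta,\bar Z_{I^+},\bar Z_{I^-})+2\Phi_1(\delta,y_{I^+},y_{I^-})$. Summed over $I\in\D_n$, this has mean $2q_n+2q_{n\wedge m}$. So $\E\sum_{I\in\D_n}\Delta_I^2\le CQ$ for $n\le N$. By the Cauchy--Schwarz inequality at each level,
\begin{equation}\label{CS}
\begin{split}
&\E\sum_{J\in\T^+}(\Delta_{[\hat s,s]}+\Delta_{J^\circ})(\sigma_J+e_J)\\
&\qquad\le C\sqrt Q\sum_{n\le N}\Big(\E\sum_{J\in\D_n\cap\D^+}e_J^2\Big)^{1/2}+6\,\E\sum_{J\in\T^+}\beta_J.
\end{split}
\end{equation}
By \eqref{EN}, the sum over $n$ is a partial sum of a fixed square summable sequence, so it is $o(\sqrt N)$. Together with Lemma \ref{L6}, this shows that \eqref{CS} is negligible.

\emph{(b) Reduction to the leaves.} We have $\Sigma=\sum_{J\in\LL}\Sigma_J$, where
$$\Sigma_J=\begin{cases}\Phi(\delta,\bar Z_{J^+},y_{J^-})-\Phi(w_{J^-}),&h\le2^{-m},\\[1mm]
\sum_{I\in\D_m,\,I\subset J}\Phi_1(\delta,\bar Z_{I^+},\bar Z_{I^-}),&h>2^{-m}.\end{cases}$$
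The second case occurs only for $\Phi=\Phi_1$. We compare $\Sigma_J$ with $\<G_s,V_J\>$, where $V_J=a_J(\xi+Z)-a_J(\xi)$. There are three kinds of leaves.

If $s\ge\tau$, both quantities vanish.

The leaves with $s\le0$ or $s<\tau<J^+$ number at most $C$. Indeed, those with $s\le0$ belong to $\D_N$, and the others have $h^H$ comparable to $\delta+|Z_\tau|$ by \eqref{LF}. For each of them $|\Sigma_J|+|\<G_s,V_J\>|\le C$. This follows from \eqref{ON}, \eqref{LF}, \eqref{FF} and Lemma \ref{L1}(2), with \eqref{HOL} used for the interval $I$ containing $\tau$.

The remaining leaves have $s>0$ and $J^+\le\tau$, so $V_J=Z_J$. We claim that
$$|\Sigma_J-\<G_{J^-},Z_J\>|\le C\big(x_J^2+r_J(Z)\big).$$
For $h\le2^{-m}$ this is Taylor's formula with \eqref{LF}. For $h>2^{-m}$ we have $y_{J^-}=Z_{J^-}$, so $G_{J^-}=0$, and the claim follows from \eqref{LF} and Lemma \ref{L1}(2). Moreover, $|G_{J^-}-G_s|\le Ch^{-H}\Delta_{J^\circ}$ by \eqref{FF} and \eqref{LF}.

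The leaves do not overlap, so $\sum_{J\in\LL}r_J(Z)\le C$. Altogether,
$$\Big|\Sigma-\sum_{J\in\LL\cap\D^+}\<G_s,V_J\>\Big|\le C+C\sum_{J\in\T^+}\big(x_J^2+\Delta_{J^\circ}x_J\big).$$
The mean of the right side is negligible by Lemma \ref{L6}, \eqref{U2} and \eqref{CS}. Next, for $J\in\D^+$, Lemma \ref{L2} and \eqref{SH} give
$$U_J-\E_sV_J=\E_s\big[(R_J-1)(a_J(\xi+Z)-\psi_{J^\flat})\big].$$
On the event $\{J\in\LL\}\in\F_s$ we have $|G_s|\le Ch^{-H}$. So, by \eqref{CE} and Lemma \ref{L6},
\begin{equation}\label{RL}
\E\Sigma-\E\sum_{J\in\LL}\<G_s,U_J\>\quad\text{is negligible.}
\end{equation}

\emph{(c) Summation over the tree.} As $U_{[0,1]}=0$, telescoping gives
\begin{align*}
\sum_{J\in\LL}\<G_s,U_J\>={}&\sum_{J\in\T\setminus\LL}\<G_s,\hat U_{J'}+\hat U_{J''}-U_J\>\\
&+\sum_{J\in\T,\,J\ne[0,1]}\big\{\<G_s,U_J\>-\<G_{\hat s},\hat U_J\>\big\}.
\end{align*}
All terms with $s\le0$ vanish. Since $|G_s||Z_s|\le C$ and $\{J\in\T\setminus\LL\}\in\F_s$, the mean of the first sum is negligible by \eqref{U3} and Lemma \ref{L6}. For the second sum we show that
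\begin{equation}\label{LI}
|\<G_s,U_J\>-\<G_{\hat s},\hat U_J\>|\le C\sigma_J\Delta_{[\hat s,s]},\qquad J\in\T^+.
\end{equation}
If $\tau\le s$, then $G_s=0$ and $\Delta_{[\hat s,s]}\ge1$, so \eqref{LI} follows from \eqref{U1}. If $s<\tau$ and $|w_s|\ge|w_{\hat s}|$, then by \eqref{U1} and \eqref{FF} the left side is at most
$$|F(w_s)||U_J-\hat U_J|+|F(w_s)-F(w_{\hat s})||\hat U_J|\le C\sigma_J\frac{|w_s-w_{\hat s}|}{|w_s|}.$$
If $s<\tau$ and $|w_s|<|w_{\hat s}|$, exchange the roles of $(s,U_J)$ and $(\hat s,\hat U_J)$. Thus \eqref{LI} holds, and the mean of the second sum is negligible by \eqref{CS}. In view of \eqref{RL}, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Lemma \ref{L7} with $\Phi=\Phi_1$ gives $Q\le1+\varepsilon_N(N+\sqrt{NQ})$. As $Q$ is finite, $Q\le N$ for large $N$. The same lemma with $\Phi=\Phi_0$ now gives
$$\frac1{2N}\,\E\log\big(1+2^{2NH}|Z_\tau|^2\big)\le2\varepsilon_N.$$
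By Fatou's lemma, $(H\log2)\,\P(Z_\tau\ne0)=0$, as required.

(2) Being a finite energy solution is a property of the joint law of $(X,W)$. Two weak solutions with the same initial law can be realized on one filtered space, with common $(X_0,W)$ and conditionally independent given $(X_0,W)$. By (1) they coincide. The assertions now follow from the Yamada--Watanabe principle in the general form of \cite{Ku}, by which weak existence and pathwise uniqueness within such a class imply strong existence and joint uniqueness in law.
\end{proof}

\subsection{Proofs of Corollaries \ref{C1}, \ref{C2} and Proposition \ref{P1}}

\begin{proof}[Proof of Corollary \ref{C1}]
Under the probability with the given exponential density, $W-\int_0^\cdot v_t\d t$ is a Brownian motion, with associated fractional Brownian motion $B-Kv$. So $x+B$ is a finite energy weak solution, and Theorem \ref{T1} applies.
\end{proof}

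\begin{proof}[Proof of Corollary \ref{C2}]
Since $1<p_H<2$ and $1-\frac1{p_H}=H$, Sobolev's embedding gives $W^{1,p_H}([0,1])\subset W^{H+\frac12,2}([0,1])$. By \eqref{CM}, these solutions have finite energy.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
It suffices to take $d=1$, since the drift can be set to zero in the other coordinates. Choose $a\in(0,H)$ with $\theta<a+\frac12$ and $p(1-a)<1$, and let
$$b_t(x)=t^{a-1}\max\{-1,\min\{1,t^{-a}x\}\},\quad t>0.$$
Then $|b_t|\le t^{a-1}\in L^p([0,1])$. The stopping time
$$\rho=1\wedge\inf\{t>0:|B_t|\ge(a^{-1}-1)t^a\}$$
is positive, because $B$ is H\"older continuous of every order below $H$. Both processes $X^\pm_t=\pm t^a/a+B_t$ solve \eqref{E1} on $[0,\rho]$. As $b$ is Lipschitz away from $t=0$, they extend to strong solutions on $[0,1]$. Finally, $t^a\in W^{\theta,2}([0,1])$, and $X^\pm-B$ is of class $C^{1+a}$ on $[\rho/2,1]$. Hence $X^\pm-B\in W^{\theta,2}([0,1])$.
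\end{proof}

\section{Proof of Theorem \ref{T2}}

\begin{lem}\label{L8}
Under {\bf(A)}, every regular solution has finite energy.
\end{lem}

\begin{proof}
In case (i), \eqref{REG} gives $\E\int_0^1|b_t(X_t)|^{p_H}\d t<\infty$, and we conclude as in Corollary \ref{C2}. In case (ii), by \eqref{CM} and the boundedness of $b$, it suffices to show that
\begin{equation}\label{GA}
\int_0^1\!\!\int_0^1\frac{\E|b_t(X_t)-b_r(X_r)|^2}{|t-r|^{2H}}\,\d r\,\d t<\infty.
\end{equation}
First, $\E|b_t(X_r)-b_r(X_r)|^2\le C\|b_t-b_r\|^2_{L^2}$. This contributes a finite amount, since $b\in W^{H-\frac12,2}([0,1];L^2)$.

Next let $g=b_t$, and let $g_\varepsilon$ be its Gaussian mollification at length $\varepsilon=|t-r|^H$. The Hardy--Littlewood maximal operator $\mathscr M$ is bounded on $L^2$, and
$$|g_\varepsilon(x)-g_\varepsilon(y)|\le C|x-y|\big(\mathscr M|\nabla g_\varepsilon|(x)+\mathscr M|\nabla g_\varepsilon|(y)\big),$$
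see \cite[Appendix A]{CD}. Also $|X_t-X_r|\le\|b\|_\infty|t-r|+|B_t-B_r|$, and this bound is a function of $W$ with second moment at most $C\varepsilon^2$. Conditioning on $W$ and using \eqref{REG}, we obtain
\begin{align*}
\E|g(X_t)-g(X_r)|^2&\le C\big(\|g-g_\varepsilon\|_{L^2}^2+\varepsilon^2\|\nabla g_\varepsilon\|_{L^2}^2\big)\\
&\le C\int_{\R^d}\big(1\wedge|t-r|^{2H}|k|^2\big)|\hat g(k)|^2\d k,
\end{align*}
where $\hat g$ is the Fourier transform. For $H>\frac12$ we have
$$\int_0^\infty(1\wedge u^{2H}|k|^2)u^{-2H}\d u=C|k|^{2-\frac1H}.$$
So this part of \eqref{GA} is at most $C\int_0^1\|b_t\|^2_{W^{1-1/(2H),2}}\d t<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We first construct a regular weak solution. Let $b^n$ be standard mollifications of $b$ in space. Then $b^n\in L^1([0,1];C_b^2)$ and ${\rm div}\,b^n_t\ge-\lambda_t$. So the equation with drift $b^n$ is solved, for each path of $B$, by a flow of diffeomorphisms with Jacobian at least $\e^{-\|\lambda\|_{L^1}}$. As $X_0$ is independent of $W$ and has a bounded density, the solutions $X^n$ satisfy \eqref{REG} with a constant independent of $n$. In both cases of {\bf(A)} it follows that
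\begin{equation}\label{UI}
\sup_n\E\int_0^1|b^n_t(X^n_t)|^{\frac1{1-H}}\d t<\infty.
\end{equation}
Hence the laws of $(X^n,W,B)$ are tight in $C([0,1];\R^{3d})$. By Skorokhod's representation, copies of a subsequence converge a.s. to a limit, which we denote by $(X,W,B)$. Independence of the increments of $W$ from the past is preserved in the limit. So $W$ is a Brownian motion for the filtration of $(X,W)$, and $B$ is the associated fractional Brownian motion. The inequality
$$\E[\Psi(W)g(X_t)]\le C\|g\|_{L^1}\E\Psi(W)$$
passes to the limit for nonnegative bounded continuous $\Psi$ and $g$. Thus $X$ satisfies \eqref{REG}.

To identify the drift, fix a ball $O\subset\R^d$. We have $b^n\to b$ in $L^1([0,1]\times O)$, and $b$ can be approximated in this norm by bounded continuous fields. Apply \eqref{REG} to $X^n$ and $X$, and then let $O$ increase to $\R^d$. This shows that $b^n_t(X^n_t)\to b_t(X_t)$ in $\d t\otimes\P$-measure. By \eqref{UI} the convergence holds in $L^1$, so $X$ solves \eqref{E1}.

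By Lemma \ref{L8} and Theorem \ref{T1}, regular solutions are strong and pathwise unique, and one exists on any given filtered space. Finally, let $X_0$ be standard Gaussian, and write this solution as $X=S(X_0,W)$ with $S$ measurable and non-anticipating. By Fubini's theorem, $S(x,W)$ is a finite energy solution from $x$ for a.e. $x$. It is unique by Theorem \ref{T1}.
\end{proof}

\end{document}
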